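\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Finite Periodic Data Rigidity For Higher-Dimensional Anosov Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $L$ be an irreducible hyperbolic automorphism of $\T^d$ whose eigenvalues have distinct moduli. Let $f$ be a $C^2$ diffeomorphism that can be joined to $L$ through Anosov diffeomorphisms with a dominated splitting into lines. Suppose that a homeomorphism $h$ conjugates $f$ to a $C^2$ Anosov diffeomorphism $g$ and matches the eigenvalues at all points of period at most $N$. We prove that $h$ is exponentially close in $N$ to a diffeomorphism $\overline h_N$ of bounded $C^{1+\alpha}$ norm, and that $\overline h_N^{-1}g\overline h_N$ is exponentially $C^1$ close to $f$. The estimates hold in every dimension and are uniform over bounded families. Neither map needs to preserve a volume or to be close to $L$. Letting $N\to\infty$ shows that every such $f$ is periodic data rigid. The main tool is an effective theorem on the zeros of sections that are parallel along an intermediate foliation.
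\end{abstract}

\section{Introduction}

Two Anosov diffeomorphisms $f,g$ of $\T^d$ in the homotopy class of a hyperbolic automorphism $L$ are conjugate by a homeomorphism $h$ homotopic to the identity, $hf=gh$ \cite{Fr,Ma}. If $h$ is a diffeomorphism, then for every $n$ and every $p\in\fix(f^n)$,
\begin{equation}\label{eq:match}
\text{the eigenvalues of $D_pf^n$ and of $D_{h(p)}g^n$ have the same moduli,}
\end{equation}
counted with multiplicity. We call $f$ \emph{periodic data rigid} if, for every $C^2$ Anosov diffeomorphism $g$, these equalities force $h$ to be a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$.

On $\T^2$ every Anosov diffeomorphism is periodic data rigid, by work of de la Llave, Marco and Moriy\'on; see \cite{dlL}. The same paper gives counterexamples on $\T^4$. In higher dimensions one therefore assumes that $L$ is \emph{irreducible}, meaning that its characteristic polynomial is irreducible over $\mathbb Q$. The case $f=L$ is then understood: after \cite{Go,GKS,DG}, it was completed by Wang \cite{Wa}. Less is known when both maps are nonlinear. Pairs close to an automorphism of $\T^3$ are treated in \cite{GG,GRH,MP}. In arbitrary dimension, Gogolev \cite{Go} treated pairs close to an irreducible $L$ with eigenvalues of distinct moduli, assuming a transitivity property of the intermediate foliations (Property A). DeWitt and Gogolev \cite{DG} removed the closeness assumption on the second map.

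All of these results use infinitely many periodic orbits. O'Hare \cite{OH} asked what finitely many of them determine. He proved that area-preserving Anosov diffeomorphisms of $\T^2$ with the same data in period $N$ are smoothly conjugate up to an error exponentially small in $N$. His construction uses differentiable stable and unstable holonomies, which are generally absent for $d>2$, and he left the higher-dimensional problem open. The present paper gives such a theorem in every dimension, for nonlinear pairs that may be far from $L$.

From now on $L$ is hyperbolic and irreducible, and its eigenvalues have distinct moduli. Let $\mathcal S(L)$ be the $C^1$ open set of Anosov diffeomorphisms homotopic to $L$ that have a dominated splitting into line bundles. For $f\in\mathcal S(L)$ write $E^u=E_1\oplus\dots\oplus E_k$, from slowest to fastest, and let $H$ be a conjugacy to $L$ homotopic to the identity, $Hf=LH$. Let $U_i$ be the sum of the $i$ slowest unstable eigenlines of $L$. We denote by $\mathcal D(L)$ the set of $f\in\mathcal S(L)$ such that, for every $i$, the map $H^{-1}$ sends the translates of $U_i$ to $C^1$ submanifolds tangent to $E_1\oplus\dots\oplus E_i$, and such that the same holds for $f^{-1}$.

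This set is open and closed in $\mathcal S(L)$ (Lemma \ref{lem:clopen}), so it contains the whole connected component of $L$. For $d=2$ it contains every Anosov diffeomorphism homotopic to $L$. By a \emph{bounded family} in a set $\mathcal X$ of diffeomorphisms we mean a $C^2$ bounded set of $C^2$ diffeomorphisms whose $C^1$ closure lies in $\mathcal X$.

\begin{theorem}\label{thm:main}
Let $\mathcal U$ be a bounded family in $\mathcal D(L)$, and let $\mathcal V$ be a bounded family in the set of all Anosov diffeomorphisms homotopic to $L$. There are $C>0$ and $\alpha,\lambda\in(0,1)$ with the following property. Suppose that $f\in\mathcal U$, $g\in\mathcal V$, $hf=gh$ for a homeomorphism $h$ homotopic to the identity, and \eqref{eq:match} holds for all $n\le N$. Then there is a $C^\infty$ diffeomorphism $\overline h_N$ such that $\|\overline h_N^{\pm1}\|_{C^{1+\alpha}}\le C$ and
\begin{equation}\label{eq:conclusion}
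d_{C^0}(h,\overline h_N)+d_{C^0}(h^{-1},\overline h_N^{-1})+d_{C^1}(f,\overline h_N^{-1}g\overline h_N)\le C\lambda^N .
\end{equation}
\end{theorem}

When $g$ is already known to be dominated, one period suffices, and the data need only agree approximately.

\begin{theorem}\label{thm:single}
In Theorem \ref{thm:main}, let $\mathcal V$ be a bounded family in $\mathcal S(L)$. In place of \eqref{eq:match}, assume only that for every $p\in\fix(f^N)$ the logarithms of the ordered moduli of the eigenvalues of $D_pf^N$ and $D_{h(p)}g^N$ differ by at most $\epsilon$. Then the conclusion holds with $C(\lambda^N+\epsilon^\alpha)$ on the right side of \eqref{eq:conclusion}.
\end{theorem}

For $d=2$ and $\epsilon=0$ this is the theorem of \cite{OH} without area preservation. Letting $N\to\infty$ in Theorem \ref{thm:main} and applying the Arzel\`a--Ascoli theorem gives the following corollary. It removes both Property A and closeness to $L$ from the results of \cite{Go,DG} quoted above.

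\begin{cor}
Every $C^2$ diffeomorphism in $\mathcal D(L)$ is periodic data rigid.
\end{cor}

\begin{rem}
Irreducibility cannot be dropped, because de la Llave's examples satisfy all the other hypotheses. We do not treat eigenvalues of equal modulus, and we make no claim about regularity beyond $C^{1+\alpha}$.
\end{rem}

The proof has three steps. First, a finite Liv\v sic argument shows that the expansion rates of $f$ and $g$ along corresponding line bundles are cohomologous up to an exponentially small error. Second, we show that $h$ has a first-order Taylor expansion at every point, again up to an exponentially small error. Third, we define $\overline h_N$ by mollifying $h$.

Most of the work is in the second step. As in \cite{GG,Go}, we proceed from slow directions to fast ones. The obstruction is that $h$ may shear a fast foliation along a slower one. The shear is a section of $E_j$ that is parallel along the intermediate foliation tangent to $E_j$. Property A was introduced to control such objects, and an effective version of that argument would require a rate of density for the intermediate leaves. Instead we prove directly that a parallel section which vanishes at one point vanishes everywhere (Theorem \ref{thm:zeros}). The proof combines a shearing argument in the spirit of Ratner \cite{Ra} with Brin's quadrilateral argument \cite{Br}. Both compare growth rates along different orbits, and far from $L$ these rates are unrelated. We overcome this by choosing one of the orbits to nearly maximize a suitable Birkhoff sum.

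Section \ref{sec:prelim} collects the facts about invariant foliations that we need and sets up a calculus of negligible errors. Sections \ref{sec:data}, \ref{sec:leaf} and \ref{sec:final} carry out the three steps. The proof of Theorem \ref{thm:zeros} is postponed to Section \ref{sec:zeros}.

\section{Preliminaries}\label{sec:prelim}

Bounded families are $C^1$ precompact, so hyperbolicity, domination and H\"older constants are uniform on them. The letters $C,c>0$ and $\alpha,\theta\in(0,1)$ denote uniform constants that may change from line to line. The words H\"older and Lipschitz always include uniform bounds. Statements about pairs of points, or about flows, are uniform when the distance, or the time, is bounded. We write $S_n\psi=\sum_{l=0}^{n-1}\psi\circ f^l$.

\subsection{Linear Coordinates}

We lift all maps to $\R^d$ so that $Hf=LH$ and $hf=gh$. The maps $H^{\pm1}$ and $h^{\pm1}$ are H\"older, and $H^{\pm1}$ depend continuously on the lift of $f$. Set
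$$x\oplus v=H^{-1}(Hx+v),\qquad\text{so that}\qquad f(x\oplus v)=f(x)\oplus Lv .$$
The stable and unstable leaves of $x$ are $x\oplus E^s_L$ and $x\oplus E^u_L$. Let $e_1,\dots,e_k$ be unstable eigenvectors of $L$, with eigenvalues $1<|\lambda_1|<\dots<|\lambda_k|$. For H\"older $\psi$, $s\in E^s_L$ and $v\in E^u_L$, summing a geometric series gives
\begin{equation}\label{eq:distortion}
|S_n\psi(x\oplus(s+L^{-n}v))-S_n\psi(x)|\le C\log(2+|s|+|v|).
\end{equation}

Irreducibility enters only through the following standard fact.

\begin{lemma}\label{lem:dense}
Every segment of length $R$ parallel to an eigenvector of $L$ is $CR^{-\alpha}$-dense in $\T^d$.
\end{lemma}
\begin{proof}
Scale the eigenvector $e$ so that its entries are algebraic integers in the field generated by its eigenvalue. For $q\in\Z^d\setminus\{0\}$, the algebraic integer $\langle q,e\rangle$ is nonzero and its conjugates are $O(|q|)$. Hence $|\langle q,e\rangle|\ge c|q|^{1-d}$. Now average the Fourier series of a bump function along the segment.
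\end{proof}

The next lemma provides nearly maximizing orbits with prescribed ends.

\begin{lemma}\label{lem:extremal}
Let $\chi$ be H\"older, $y_0,z_0\in\T^d$, $0<\delta<1/2$ and $n\ge C\log(1/\delta)$. There is $y\in\T^d$ with
$$d(y,y_0)\le\delta,\qquad d(f^ny,z_0)\le\delta,\qquad e^{S_n\chi(y)}\ge\delta^{C}\max e^{S_n\chi}.$$
\end{lemma}
\begin{proof}
Let $w$ maximize $S_n\chi$. By Lemma \ref{lem:dense} there are $s\in E^s_L$ and $v\in E^u_L$, of norm at most $\delta^{-C}$, such that $w\oplus s$ is $\delta/2$-close to $y_0$ and $f^nw\oplus v$ is $\delta/2$-close to $z_0$. Take $y=w\oplus(s+L^{-n}v)$ and use \eqref{eq:distortion}.
\end{proof}

\subsection{Regularity of the Strong Foliations}\label{sec:strong}

Let $f$ lie in a bounded family in $\mathcal S(L)$. The corresponding objects for $g$ will carry a superscript $g$. The bundles $E_i$ are H\"older. The bundle $E_{\ge i}=E_i\oplus\dots\oplus E_k$ is tangent to the strong unstable foliation $W_{\ge i}$, whose plaques depend H\"older continuously on the base point \cite{HPS,PSW}.

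Moreover, $E_{\ge i}$ is $C^1$ along unstable leaves, with a uniform bound on its derivative. This follows from the $C^r$ section theorem \cite{HPS}. No bunching is needed, because the graph transform contracts the fibers while $f$ expands the leaves.

Let $n_i$ be a unit vector in $E_{\ge i}$ orthogonal to $E_{\ge i+1}$. Let $v_i\in E_i$ satisfy $\langle v_i,n_i\rangle=1$, and put
$$\phi_i=\log|\langle Df\,n_i,\,n_i\circ f\rangle| .$$
Both $n_i$ and $\phi_i$ are H\"older, and they are Lipschitz along unstable leaves. Domination means that $e^{S_n\phi_i-S_n\phi_{i+1}}\le C\theta^n$.

Whenever signs matter, we pass to the cover $\R^d/2\Z^d$, on which all line bundles are orientable, and we replace $f,g,L$ by their squares. We keep the same notation. Then $\lambda_i>1$ and $Df\,v_i=e^{\phi_i}\,v_i\circ f$.

For $y\in W^u(x)$ define
$$\Pi_i(x,y)=\exp\sum_{n\ge1}\big(\phi_i(f^{-n}y)-\phi_i(f^{-n}x)\big).$$
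This function is H\"older, and Lipschitz within an unstable leaf. It satisfies $|\log\Pi_i(x,y)|\le C\log(2+|x-y|)$ and
$$\Pi_i(x,z)=\Pi_i(x,y)\Pi_i(y,z),\qquad \Pi_i(fx,fy)=e^{\phi_i(y)-\phi_i(x)}\Pi_i(x,y).$$
For $y\in W_{\ge i}(x)$ define the affine coordinate
$$\xi_i(x,y)=\int_x^y\Pi_i(x,z)^{-1}\langle n_i(z),dz\rangle,$$
where the integral is taken along a path in $W_{\ge i}(x)$. On curves tangent to $E_i$ this is the affine distance used in \cite{GG,Go}.

\begin{lemma}\label{lem:xi}
The integral does not depend on the path, and the following hold.
\begin{enumerate}
\item[(a)] $\xi_i(fx,fy)=e^{\phi_i(x)}\xi_i(x,y)$ and $\xi_i(x,z)=\xi_i(x,y)+\Pi_i(x,y)^{-1}\xi_i(y,z)$.
\item[(b)] $\xi_i(x,\cdot)$ vanishes on $W_{\ge i+1}(x)$, and $d(y,W_{\ge i+1}(x))\le C|\xi_i(x,y)|$.
\item[(c)] $\xi_i$ is H\"older in $(x,y)$, and Lipschitz as $(x,y)$ varies within one unstable leaf.
\item[(d)] If $f^nx$ and $f^ny$ are at bounded distance and $r=e^{-S_n\phi_i(x)}$, then $|\xi_i(x,y)|\le Cr$ and $|y-x-\xi_i(x,y)v_i(x)|\le Cr^{1+\alpha}$.
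\end{enumerate}
\end{lemma}
\begin{proof}
The identities in (a) hold for the integral along any given path. The $n$-th preimage of a loop has length $O(r)$, where $r=e^{-S_n\phi_i(f^{-n}x)}$. The integral of a Lipschitz form over this preimage is $O(r^2)$. By (a), the integral over the original loop is $O(r)$, and hence zero.

Near $x$, the function $\xi_i(x,\cdot)$ is a submersion whose level sets are plaques of $W_{\ge i+1}$. This gives (b) locally, and backward iteration gives it in general. It also shows, by induction on $i$, that a strong leaf in $\R^d$ meets a small ball within a single plaque. Thus bounded Euclidean distance in a strong leaf is the same as bounded leaf distance.

For (c), iterate backward a bounded number of times and write nearby strong plaques as graphs over a fixed plane. Within one unstable leaf, the graphs through $x$ and $x'$ are $O(|x-x'|)$ apart in $C^1$, because $E_{\ge i}$ is Lipschitz there. In general they are $O(|x-x'|^\alpha)$ apart. Integrating along lifts of straight segments proves (c).

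For (d), pull back a path of bounded length from $f^nx$ to $f^ny$. The resulting path has length $O(r)$. The components of its velocity along $E_{\ge i+1}$ contribute $O(\theta^nr)$ to $y-x$. Along the path, $v_i=v_i(x)+O(r^\alpha)$ and $\Pi_i(x,\cdot)=1+O(r)$. Finally, $\theta^n\le Cr^\alpha$.
\end{proof}

\subsection{The Weak and Intermediate Foliations}

Put $W_{\le i}(x)=x\oplus U_i$ and $E_{\le i}=E_1\oplus\dots\oplus E_i$, with $U_0=0$. The next lemma is the Anosov case of an argument of Fisher, Potrie and Sambarino \cite{FPS}.

\begin{lemma}\label{lem:clopen}
A diffeomorphism $f\in\mathcal S(L)$ belongs to $\mathcal D(L)$ if and only if
\begin{equation}\label{eq:star}
W_{\le i}(x)\cap W_{\ge i+1}(x)=\{x\}\quad\text{for all $x\in\R^d$ and all $i$,}
\end{equation}
and the same holds for $f^{-1}$. The set $\mathcal D(L)$ is open and closed in $\mathcal S(L)$.
\end{lemma}
\begin{proof}
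Let $f\in\mathcal D(L)$. The leaf $W_{\le i}(x)$ is complete and tangent to $E_{\le i}$, so it contains a nearly flat disk of definite size about $x$. By connectedness, this disk contains $x\oplus v$ for all small $v\in U_i$. Thus the short chords from $x$ to $x\oplus v$ lie in a narrow cone about $E_{\le i}(x)$. This cone property implies \eqref{eq:star}, by backward iteration. Its constants are locally uniform on $\mathcal S(L)$, so it also passes to $C^1$ limits in $\mathcal S(L)$.

Conversely, assume \eqref{eq:star}. Suppose that some chords of the leaves $W_{\le i}$ have lengths tending to zero and directions staying away from $E_{\le i}$. They then lie in an invariant cone field about $E_{\ge i+1}$. Iterate them until they reach a small fixed length, and pass to a limit. We obtain two distinct points on one leaf of $W_{\le i}$ whose backward chords are all short and in the cone field. Such points lie on one leaf of $W_{\ge i+1}$, contradicting \eqref{eq:star}. So short chords become tangent to $E_{\le i}$. By invariance of domain, the topological $i$-manifold $W_{\le i}(x)$ is locally a graph over $E_{\le i}(x)$, and this graph is $C^1$ and tangent to $E_{\le i}$.

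This proves the equivalence and closedness. By invariance, it suffices to test \eqref{eq:star} on pairs whose strong leaf distance lies in a fixed compact subinterval of $(0,\infty)$. Hence \eqref{eq:star} is an open condition.
\end{proof}

Now let $f$ lie in a bounded family in $\mathcal D(L)$. Define $\tau_i^tx$ by
$$\{\tau_i^tx\}=W_{\ge i}(x)\cap W_{\le i-1}(x\oplus te_i).$$
The point exists for small $t$ by transversality, and for all $t$ by iteration. It is unique by \eqref{eq:star}. Thus $\tau_i$ is a flow, H\"older in $(x,t)$, and $f\tau_i^t=\tau_i^{\lambda_it}f$. Its orbits $W_i(x)=W_{\le i}(x)\cap W_{\ge i}(x)$ are $C^1$ curves tangent to $E_i$. We orient $v_i$ in the direction of increasing $t$.

An orbit arc of duration $t\in[1,\lambda_i]$ has length comparable to $1$. For $j\le i$, every point of $W_{\ge j}(x)\cap W_{\le i}(x)$ has the form $\tau_i^{t_i}\cdots\tau_j^{t_j}x$. Note also that $\tau_1^tx=x\oplus te_1$.

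\begin{lemma}\label{lem:holonomy}
The map $\tau_i^t:W_{\le i-1}(x)\to W_{\le i-1}(\tau_i^tx)$ is a $C^1$ diffeomorphism. Its derivative at $x$ and the inverse of this derivative are bounded H\"older functions of $x\in\R^d$.
\end{lemma}
\begin{proof}
The map is a holonomy of $W_{\ge i}$, which is a $C^1$ foliation in each unstable leaf. Its derivative is the linear holonomy $B(x,y)$ on $E^u/E_{\ge i}\cong E_{\le i-1}$, where $y=\tau_i^tx$. The operator $B(x,y)$ differs by $O(|x-y|)$ from the orthogonal projection between the normal spaces of $E_{\ge i}$ in $E^u$. By invariance,
$$B(x,y)=Df^n\,B(f^{-n}x,f^{-n}y)\,Df^{-n}.$$
Replacing the middle factor by the projection makes an error of at most $Ce^{S_n(\phi_{i-1}-\phi_i-\phi_1)(f^{-n}x)}\le C\theta^n$. The resulting expression has H\"older norm at most $C^n$. Taking $n$ to be a small multiple of $|\log|x-x'||$ shows that $B$ is H\"older.
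\end{proof}

\subsection{Negligible Quantities}\label{sec:negligible}

We will prove a bound of the form $C\varepsilon^\alpha$ by contradiction, along a sequence of systems with errors $\varepsilon=\varepsilon_\nu\to0$. The following language, borrowed from Robinson's asymptotic numbers \cite{LR}, saves us from tracking exponents.

Fix a nonprincipal ultrafilter on the indices $\nu$. Maps, points and numbers are now sequences indexed by $\nu$. An assertion holds if it holds on a set of indices in the ultrafilter. Constants and exponents are independent of $\nu$. A number $a$ is
\begin{itemize}
\item \emph{negligible} if $|a|\le\varepsilon^\kappa$ for some constant $\kappa>0$;
\item \emph{moderate} if $|a|\le\varepsilon^{-\kappa}$ for every constant $\kappa>0$;
\item \emph{appreciable} if $a$ and $1/a$ are both moderate.
\end{itemize}
Every moderate number is either negligible or appreciable. A moderate multiple of a negligible number is negligible. We write $a\approx b$ if $a-b$ is negligible, and $a\lesssim b$ if $a\le b+\eta$ for a negligible $\eta$. A time $n$ is \emph{short} if $e^n$ is moderate. The relation $\approx$ is preserved by H\"older maps and by $f^{\pm n}$ for short $n$.

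We will use three elementary principles, often without comment.
\begin{enumerate}
\item[(P1)] If a quantity is negligible for every choice of a parameter in a given set, then its supremum over the set is negligible. (Choose a nearly maximizing parameter.) So a sum of moderately many such terms is negligible.
\item[(P2)] Let $M$ be moderate. If $|a|\lesssim M\theta^n$ for all large short $n$, or if $|a|\lesssim M\delta^\alpha$ for all small appreciable $\delta>0$, then $a\approx0$. (Otherwise we could make the right side smaller than $|a|/2$.)
\item[(P3)] For every appreciable $\delta>0$ there is a moderate $R$ such that all arcs $x\oplus[0,R]e$, with $e$ a unit eigenvector of $L$, are $\delta$-dense in the torus. This is Lemma \ref{lem:dense}.
\end{enumerate}

A function $\sigma$ is \emph{almost H\"older} if $|\sigma|\le M$ and $|\sigma(x)-\sigma(y)|\lesssim M|x-y|^\alpha$ for some moderate $M$.

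\begin{lemma}\label{lem:additive}
Suppose that $a(t)$ is almost H\"older on bounded intervals and that $a(t+t')\approx a(t)+a(t')$ for bounded $t,t'$. Then $a(t)\approx t\,a(1)$ for bounded $t$.
\end{lemma}
\begin{proof}
By (P1) the conclusion holds for $t=p/q$ with $q$ a moderate integer. Hence $|a(t)-ta(1)|\lesssim CMq^{-\alpha}$ for all such $q$, and (P2) applies.
\end{proof}

\section{Proof of Main Theorem: The Periodic Data}\label{sec:data}

The periodic data are used only in the two lemmas of this section. The first is a finite Liv\v sic theorem for a single period. Results of this type for flows are due to S.~Katok \cite{Ka}, to Gou\"ezel and Lefeuvre \cite{GL} and, with exponential error, to DeWitt, Durham, Marshall Reber and O'Hare \cite{DDMO}.

\begin{lemma}\label{lem:livsic}
Let $\varphi:\T^d\to\R$ be H\"older. Suppose that $|\sum_{l=0}^{N-1}\varphi(L^lp)|\le\epsilon$ for all $p\in\fix(L^N)$. Then there is a H\"older function $u$, with bounds independent of $N$ and $\epsilon$, such that $|\varphi-u\circ L+u|\le C(\epsilon+\theta^N)$.
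\end{lemma}
\begin{proof}
We may assume that $N$ is large. Put $a=\lfloor N/2\rfloor$. By specification, for each $x$ there is $p_x\in\fix(L^N)$ that follows the orbit of $x$ during $[-N/10,N/10]$ and stays near $0$ during $[N/5,4N/5]$. For a suitable $\theta_0<1$, both $d(x,p_x)$ and $d(L^{-a}p_x,0)$ are $O(\theta_0^N)$. Choose $K$ so that
$$\Lambda=\{p\in\fix(L^N):d(L^{-a}p,0)\le K\theta_0^N\}$$
contains all the points $p_x$ and $Lp_x$. On $\Lambda$ define $u_0(p)=\sum_{l=-a}^{-1}\varphi(L^lp)$.

Given $p,q\in\Lambda$, follow $p$ for $-a\le l<0$ and $q$ for $0\le l<N-a$. This is a periodic pseudo-orbit with two jumps, of sizes $d(p,q)$ and $O(\theta_0^N)$. It is shadowed by an orbit of period $N$, with errors decaying exponentially away from the jumps. Applying the hypothesis to this orbit and to $q$ gives
$$|u_0(p)-u_0(q)|\le Cd(p,q)^\alpha+C(\epsilon+\theta^N).$$
So the H\"older function $u(x)=\min_{p\in\Lambda}(u_0(p)+Cd(x,p)^\alpha)$ is within $C(\epsilon+\theta^N)$ of $u_0$ on $\Lambda$. Finally,
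$$u_0(Lp_x)-u_0(p_x)=\varphi(p_x)-\varphi(L^{-a}p_x),\qquad |\varphi(0)|\le\epsilon .$$
This proves the estimate at $x$. Subtracting a constant makes $u$ bounded.
\end{proof}

The second lemma adapts the argument of DeWitt and Gogolev \cite{DG} to nonconstant data.

\begin{lemma}\label{lem:domination}
For $\mathcal U,\mathcal V$ as in Theorem \ref{thm:main} there is $N_0$ with the following property. The maps $g\in\mathcal V$ that satisfy \eqref{eq:match} for all $n\le N_0$, with some $f\in\mathcal U$ and some $h$, form a bounded family in $\mathcal S(L)$.
\end{lemma}
\begin{proof}
The families are $C^1$ precompact, the conjugacies are uniformly bi-H\"older, and $\mathcal S(L)$ is open. It is therefore enough to show that $g\in\mathcal S(L)$ when $f\in\mathcal D(L)$ and $g$ have Lipschitz derivatives and \eqref{eq:match} holds for all $n$.

Fix $l\le d$. Let $J_l$ be the Jacobian of $f$ on the sum of its $l$ fastest line bundles. The H\"older cocycle $\mathcal A_x=J_l(x)^{-1}\bigwedge^lD_{h(x)}g$ over $f$ has spectral radius one on every periodic orbit. By Kalinin's theorem \cite[Theorem 1.3]{Kal}, this implies $\|\mathcal A^n_x\|\le C_\eta e^{\eta n}$ for every $\eta>0$.

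We claim that, for every $\delta>0$, we also have $\|\mathcal A^n_x\|\ge e^{-\delta n}$ for all $x$ and all large $n$. Suppose this fails at $(x,n)$. Take a periodic point $p$ that follows $x$ during $[-Kn,(K+1)n]$ and has period $T$ with $n\le T\le(2K+1)n+C$. If $K=K(\delta)$ is large, then $\|\mathcal A^n_p-\mathcal A^n_x\|\le C^n\theta^{Kn}\le e^{-\delta n}$. Hence $\|\mathcal A^T_p\|\le2C_\eta e^{\eta T-\delta n}$. This is less than $1$ for small $\eta$ and large $n$, a contradiction.

Thus the singular values of $Dg^n$ agree with those of $Df^n$ up to factors $e^{o(n)}$, uniformly. The ratios of consecutive singular values of $Dg^n$ are therefore uniformly exponential. By the criterion of Bochi and Gourmelon \cite{BG}, each such gap gives a dominated splitting, so $g\in\mathcal S(L)$.
\end{proof}

\section{Proof of Main Theorem: The Leafwise Estimates}\label{sec:leaf}

This section is devoted to the following approximate differentiability statement.

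\begin{theorem}\label{thm:taylor}
Let $f$ and $g$ range over bounded families in $\mathcal D(L)$ and $\mathcal S(L)$, respectively. Suppose there are H\"older functions $u_i$ with
\begin{equation}\label{eq:cohom}
|\phi_i^g\circ h-\phi_i-u_i\circ f+u_i|\le\varepsilon,\qquad 1\le i\le k,
\end{equation}
and likewise for $f^{-1},g^{-1}$. Then there is a field of matrices $A$ on $\R^d$ with $\|A^{\pm1}\|_{C^\alpha}\le C$ such that
$$|h(y)-h(x)-A(x)(y-x)|\le C|y-x|^{1+\alpha}+C\varepsilon^\alpha\qquad\text{for }|x-y|\le1 .$$
\end{theorem}

Consider any sequence of such data with $\varepsilon_\nu\to0$, and adopt the language of Section \ref{sec:negligible}. We will find $A$ with
\begin{equation}\label{eq:taylor}
|h(y)-h(x)-A(x)(y-x)|\lesssim C|y-x|^{1+\alpha},
\end{equation}
where $C$, $\alpha$ and the bounds on $A$ do not depend on the sequence. This suffices. Indeed, if the theorem failed, there would be a sequence for which the best additive error in \eqref{eq:taylor} exceeds $\nu\varepsilon_\nu^{1/\nu}$. This error is bounded, so $\varepsilon_\nu\to0$, and it is not negligible.

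\subsection{The Induction}

Let $y\in W^u(x)$ be at bounded distance from $x$. Write $x\sim_jy$ if $h(y)$ is at negligible distance from $W^g_{\ge j}(hx)$. In that case choose, measurably, a nearest point $y^*$ of this leaf, and set
$$\tilde\xi_j(x,y)=e^{-u_j(x)}\,\xi_j^g(hx,y^*).$$
Since strong plaques vary H\"older continuously, $\sim_j$ is an $f$-invariant equivalence relation and $\tilde\xi_j$ is almost H\"older. By Lemma \ref{lem:xi}(b),
\begin{equation}\label{eq:next}
x\sim_{j+1}y\iff x\sim_jy\ \text{ and }\ \tilde\xi_j(x,y)\approx0 .
\end{equation}
Summing \eqref{eq:cohom} over a short backward time and using (P2), we get
\begin{equation}\label{eq:Pi}
\Pi_j^g(hx,hy)\approx e^{u_j(y)-u_j(x)}\Pi_j(x,y).
\end{equation}
Consequently $\tilde\xi_j$ obeys the same rules as $\xi_j$:
\begin{equation}\label{eq:rules}
\tilde\xi_j(fx,fy)\approx e^{\phi_j(x)}\tilde\xi_j(x,y),\qquad
\tilde\xi_j(x,z)\approx\tilde\xi_j(x,y)+\Pi_j(x,y)^{-1}\tilde\xi_j(y,z).
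\end{equation}

We prove the following two statements by induction on $i$, for all $x$ and all bounded $t$.
\begin{enumerate}
\item[$(A_i)$] $x\sim_i\tau_i^tx$.
\item[$(B_i)$] $\tilde\xi_i(x,\tau_i^tx)\approx c_i\,\xi_i(x,\tau_i^tx)$, where $c_i$ is independent of $x,t$ and $C^{-1}\le|c_i|\le C$.
\end{enumerate}

Let us first see what they give. Assume $(A_i)$ and let $y=\tau_i^tx$ with $|t|\le1$. Then
\begin{equation}\label{eq:shape}
\begin{gathered}
|\tilde\xi_i(x,y)|\lesssim C|\xi_i(x,y)|,\qquad |y-x-\xi_i(x,y)v_i(x)|\le C|y-x|^{1+\alpha},\\
|h(y)-h(x)-e^{u_i(x)}\tilde\xi_i(x,y)\,v_i^g(hx)|\lesssim C|y-x|^{1+\alpha}.
\end{gathered}
\end{equation}
To see this, choose $n$ with $\lambda_i^n|t|\in[1,\lambda_i]$. Both $|y-x|$ and $|\xi_i(x,y)|$ are comparable to $e^{-S_n\phi_i(x)}$, so the second estimate is Lemma \ref{lem:xi}(d). The other two are trivial if $t$ is negligible. Otherwise $n$ is short, and $e^{-S_n\phi_i(x)}$ is comparable to $e^{-S_n\phi_i^g(hx)}$ by \eqref{eq:cohom}. They then follow from Lemma \ref{lem:xi}(d) for $g$.

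If $(B_i)$ also holds, define $A(x)v_i(x)=c_ie^{u_i(x)}v_i^g(hx)$. Then \eqref{eq:shape} gives \eqref{eq:taylor} along $W_i$. Nearby points $x,y$ of a leaf of $W_{\le i}$ are joined by $i$ short arcs, one in each of $W_1,\dots,W_i$. These arcs have length $O(|x-y|)$, because the $v_l$ are uniformly independent. So $(A_l)$ and $(B_l)$ for $l\le i$ imply \eqref{eq:taylor} for $y\in W_{\le i}(x)$.

Once the induction is complete, we apply it to $f^{-1}$ and $g^{-1}$ as well. Local product structure then gives \eqref{eq:taylor} for all $x,y$. Thus Theorem \ref{thm:taylor} follows from Lemmas \ref{lem:A} and \ref{lem:B} below.

\subsection{Matching the Strong Foliations}

Fix $j$. Call a function $\sigma$ on the torus \emph{regular} if it is almost H\"older and if, for some moderate $M$,
$$|\sigma(x)-\sigma(y)|\lesssim M|x-y|\qquad\text{for }y\in W_{\le j}(x).$$
For $m\le j$, call $\sigma$ \emph{parallel along $W_m$} if
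$$\sigma(\tau_m^tx)\approx\Pi_j(x,\tau_m^tx)\,\sigma(x)\qquad\text{for all $x$ and all }|t|\le1 .$$
We think of $\sigma$ as the section $\sigma v_j$ of $E_j$, and of $\Pi_j$ as parallel transport.

\begin{theorem}\label{thm:zeros}
Let $\sigma$ be regular and parallel along $W_j$. If $\sigma$ is negligible at one point, then it is negligible everywhere.
\end{theorem}

We defer the proof to Section \ref{sec:zeros}.

\begin{lemma}\label{lem:A}
If $(A_l)$ and $(B_l)$ hold for all $l<i$, then $(A_i)$ holds.
\end{lemma}
\begin{proof}
We have $x\sim_1\tau_i^tx$ because $h$ preserves unstable leaves. Let $j<i$, and suppose that $x\sim_j\tau_i^tx$ for all $x$ and all bounded $t$. By \eqref{eq:next}, it suffices to show that the shear
$$\sigma^t(x)=\tilde\xi_j(x,\tau_i^tx)$$
is negligible.

\emph{The shear is regular.} It is almost H\"older. Along $W_{\le i-1}$, the map $h$ is Lipschitz up to a negligible error, by \eqref{eq:taylor}. By \eqref{eq:Pi} so is $u_j$. The map $\tau_i^t$ is Lipschitz between leaves of $W_{\le i-1}$, by Lemma \ref{lem:holonomy}. Regularity now follows from Lemma \ref{lem:xi}(c) for $g$.

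\emph{The shear is parallel along $W_j$.} Let $x'\in W_j(x)$, $y=\tau_i^tx$ and $y'=\tau_i^tx'$. Since $\xi_j(x,y)=\xi_j(x',y')=0$, Lemma \ref{lem:xi}(a) gives
$$\xi_j(y,y')=\Pi_j(x,y)\,\xi_j(x,x').$$
The point $y'$ lies in $W_{\ge j}(y)\cap W_{\le i-1}(y)$, so it is joined to $y$ by arcs of $W_j,\dots,W_{i-1}$. By the induction hypothesis, only the first arc contributes to $\xi_j$ or $\tilde\xi_j$, and $\tilde\xi_j(y,y')\approx c_j\xi_j(y,y')$. Now compute $\tilde\xi_j(x,y')$ by \eqref{eq:rules}, once through $y$ and once through $x'$:
$$\sigma^t(x)+c_j\xi_j(x,x')\approx c_j\xi_j(x,x')+\Pi_j(x,x')^{-1}\sigma^t(x').$$
This is the claim.

\emph{The shear is negligible.} Suppose that $\sigma=\sigma^{t_0}$ is not negligible. By Theorem \ref{thm:zeros}, $M^{-1}\le|\sigma|\le M$ for some moderate $M$. Fix a point $x_0$ and put $a(t)=\sigma^t(x_0)/\sigma(x_0)$. The function $\sigma^t-a(t)\sigma$ is regular, parallel along $W_j$, and zero at $x_0$. A second application of Theorem \ref{thm:zeros} gives $\sigma^t\approx a(t)\sigma$.

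Put $\mu=a(\lambda_it_0)$. The first rule in \eqref{eq:rules} gives $\mu\,\sigma\circ f\approx e^{\phi_j}\sigma$. Evaluating at a fixed point shows that $C^{-1}\le\mu\le C$. Therefore
\begin{equation}\label{eq:eigen}
\mu^n\,\sigma\circ f^n\approx e^{S_n\phi_j}\sigma\qquad\text{for short }n .
\end{equation}
Let $y\in W^u(x)$ be at bounded distance from $x$. Apply \eqref{eq:eigen} at $f^{-n}x$ and at $f^{-n}y$, divide, and use (P2). We find $\sigma(y)\approx\Pi_j(x,y)\sigma(x)$. The second rule in \eqref{eq:rules} now reads $a(t+t')\approx a(t)+a(t')$. Since $a(t_0)=1$, Lemma \ref{lem:additive} gives $\mu\approx\lambda_i$.

By \eqref{eq:eigen}, $\lambda_i^n\lesssim M^2e^{S_n\phi_j}$ everywhere. On the other hand, $f^n$ maps a $\tau_j$-arc of duration one to an arc of length at most $C\lambda_j^n$. So $e^{S_n\phi_j}\le C\lambda_j^n$ somewhere. Hence $(\lambda_i/\lambda_j)^n\lesssim CM^2$ for every short $n$, which is impossible because $\lambda_i>\lambda_j$.
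\end{proof}

\subsection{Matching the Affine Coordinates}

We have no density statement for the leaves of $W_i$. We therefore average over the leaves of $W_{\le i}$, which are linear in the coordinates given by $H$, and use a maximum principle.

\begin{lemma}\label{lem:B}
$(A_i)$ implies $(B_i)$.
\end{lemma}
\begin{proof}
\emph{A density for $\tilde\xi_i$.} Let $\eta>0$ be a negligible bound for the errors in \eqref{eq:rules} and \eqref{eq:shape}, and put $r=\sqrt\eta$. Define $x^+\in W_i(x)$ by $\xi_i(x,x^+)=r$, and set $\rho(x)=\tilde\xi_i(x,x^+)/r$. Then $|\rho|\le C$. We claim that
\begin{equation}\label{eq:rho}
\tilde\xi_i(x,y)\approx\int_x^y\rho(z)\,d\xi_i(x,z),\qquad y\in W_i(x).
\end{equation}
Use the coordinate $a=\xi_i(x,z)$ on $W_i(x)$. The function $\tilde\xi_i(x,z)$ is within $O(\eta)$ of a Lipschitz function $G(a)$. The point $z^+$ has coordinate $a+rp(a)$, where $p=\Pi_i(x,z)^{-1}$ is Lipschitz and bounded below. So $\rho(z)$ is, up to $O(r)$, the mean of $G'$ over $[a,a+rp(a)]$. Integrating in $a$ and changing the order of integration gives \eqref{eq:rho}, with error $O(r)$.

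\emph{Invariance.} On a leaf $W_{\le i}(x)$ consider the measure
$$dm=\prod_{l\le i}\Pi_l(x,\cdot)^{-1}\,d\vol,\qquad\text{where }\vol(v_1,\dots,v_i)=1 .$$
Changing $x$ within the leaf, or pushing forward by $f$, multiplies these measures by constants. Use flow box coordinates $z=\tau_i^sy$ with $y\in W_{\le i-1}(x)$. By Lemma \ref{lem:holonomy},
\begin{equation}\label{eq:fubini}
dm(z)=J(z)\,d\xi_i(y,z)\,d\vol(y),
\end{equation}
with $J^{\pm1}$ bounded and H\"older.

Call $F$ a \emph{test function} on the leaf if it has moderate H\"older norm and is supported within a moderate distance of $x$. By \eqref{eq:rules} and \eqref{eq:rho}, the function $\rho\circ f-\rho$ has negligible integral over every $W_i$-arc of bounded length. Use \eqref{eq:fubini} and approximate $FJ$ along arcs by step functions with appreciable steps. By (P2) we get $\int F(\rho\circ f-\rho)\,dm\approx0$. Applying this to the functions $F\circ f^{-l}$ yields
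\begin{equation}\label{eq:invariance}
\int F\,(\rho\circ f^n-\rho)\,dm\approx0\qquad\text{for short }n .
\end{equation}

\emph{The maximum principle.} Fix a compactly supported Lipschitz probability density $\chi$ on $U_i$ that is positive on a large closed ball about $0$. On $W_{\le i}(w)$ put $\chi_w(z)=\chi(Hz-Hw)$. Define
$$c_i=\inf_{w\in\R^d}\frac{\int\chi_w\,\rho\,dm}{\int\chi_w\,dm}.$$
Then $|c_i|\le C$, and for all $w$ and $n$ we have
$$\int(\chi_{f^nw}\circ f^n)\,(\rho\circ f^n-c_i)\,dm\ge0 .$$
Let $F\ge0$ be a test function. Convolve it, in linear coordinates, with the probability density proportional to $\chi\circ L^n$. The result is a nonnegative superposition of the functions $\chi_{f^nw}\circ f^n$. It differs from $F$ by at most $M\theta^n$, with $M$ moderate. By \eqref{eq:invariance} and (P2),
\begin{equation}\label{eq:positive}
0\lesssim\int F\,(\rho-c_i)\,dm .
\end{equation}
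Choose $w_0$ with $\int\chi_{w_0}(\rho-c_i)\,dm\approx0$. Let $F$ be any test function supported where $\chi_{w_0}\ge c$. Applying \eqref{eq:positive} to $M\chi_{w_0}\pm F$, for a large moderate $M$, gives $\int F(\rho-c_i)\,dm\approx0$.

Let $x\in w_0\oplus[0,1]e_1$ and $t\in[0,1]$, and let $\delta>0$ be small and appreciable. Take $F(\tau_i^sy)=J^{-1}F_1(s)F_2(y)$. Here $F_1$ smooths the indicator of $[0,t]$ at scale $\delta$, and $F_2$ is a bump of mass one on the $\delta$-ball about $x$ in $W_{\le i-1}(x)$. (Omit $F_2$ if $i=1$.) By \eqref{eq:rho}, \eqref{eq:fubini} and almost H\"older continuity,
$$|\tilde\xi_i(x,\tau_i^tx)-c_i\xi_i(x,\tau_i^tx)|\lesssim C\delta^\alpha .$$
So the identity in $(B_i)$ holds at these points $x$. By \eqref{eq:rules} it holds on $f^nw_0\oplus[0,\lambda_1^n]e_1$ for every short $n$. By (P3) it holds everywhere, and \eqref{eq:rules} extends it to all bounded $t$.

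Finally, cut the arc from $x$ to $\tau_i^1x$ into pieces of small appreciable length and add up \eqref{eq:shape}. We get $|h(\tau_i^1x)-h(x)|\lesssim C|c_i|$. The left side is bounded below, so $|c_i|\ge C^{-1}$.
\end{proof}

\section{Proof of Main Theorem: The $C^0$ and $C^1$ Estimates}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The logarithms of the moduli of the unstable eigenvalues of $D_pf^N$ are $S_N\phi_1(p)<\dots<S_N\phi_k(p)$, and similarly for $g$. Apply Lemma \ref{lem:livsic} to $(\phi_i^g\circ h-\phi_i)\circ H^{-1}$, and do the same for the inverses. This gives \eqref{eq:cohom} with $\varepsilon=C(\epsilon+\theta^N)$. If $\varepsilon$ is not small, we take $\overline h_N=\mathrm{id}$.

Otherwise let $A$ and $\alpha$ be given by Theorem \ref{thm:taylor}, and define $r$ by $r^{1+\alpha}=\varepsilon^\alpha$. Let $\overline h_N$ be the convolution of the lift of $h$ with a smooth probability density at scale $r$. It descends to a smooth map of $\T^d$ homotopic to the identity. On the $r$-ball about $x$, the map $h$ is within $Cr^{1+\alpha}$ of an affine map with linear part $A(x)$. Hence
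$$|\overline h_N-h|\le Cr,\qquad\|D\overline h_N-A\|\le Cr^\alpha,\qquad\|D^2\overline h_N\|\le Cr^{\alpha-1}.$$
The third bound controls the $\alpha$-H\"older quotients of $D\overline h_N$ at distances below $r$. The second controls them at distances above $r$, and it also bounds $(D\overline h_N)^{-1}$. So $\overline h_N$ is a covering of degree one, hence a diffeomorphism, and $\|\overline h_N^{\pm1}\|_{C^{1+\alpha}}\le C$.

Since $\overline h_N^{-1}$ is Lipschitz and $hf=gh$, we get
$$d_{C^0}(h^{-1},\overline h_N^{-1})\le Cr,\qquad d_{C^0}(f,\overline h_N^{-1}g\overline h_N)\le C\,d_{C^0}(\overline h_Nf,g\overline h_N)\le Cr .$$
Both $f$ and $\overline h_N^{-1}g\overline h_N$ are bounded in $C^{1+\alpha}$. As in \cite{OH}, interpolation then bounds their $C^1$ distance by $Cr^{\alpha/(1+\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N<N_0$ take $\overline h_N=\mathrm{id}$. For $N\ge N_0$, Lemma \ref{lem:domination} places $g$ in a fixed bounded family in $\mathcal S(L)$, and Theorem \ref{thm:single} applies with $\epsilon=0$.
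\end{proof}

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

Only the diffeomorphism $f$ appears in this section. Write $\psi=\phi_j$ and $\Pi=\Pi_j$. For a regular function $\sigma$ and $y\in W^u(x)$, put
$$\Delta\sigma(x,y)=\Pi(x,y)^{-1}\sigma(y)-\sigma(x),\qquad\sigma_n=e^{-S_n\psi}\,\sigma\circ f^n .$$
Then
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta\sigma(x,z)=\Delta\sigma(x,y)+\Pi(x,y)^{-1}\Delta\sigma(y,z),\\
\Delta\sigma_n(x,y)=e^{-S_n\psi(x)}\Delta\sigma(f^nx,f^ny).
\end{gathered}
\end{equation}
Since $\Pi$ is Lipschitz along unstable leaves, there is a moderate $M$ such that
\begin{equation}\label{eq:Lip}
|\Delta\sigma(x,y)|\lesssim M|x-y|\qquad\text{for $y\in W_{\le j}(x)$ at bounded distance.}
\end{equation}

Suppose that $\sigma$ is parallel along $W_m$. Since $\Pi^{\pm1}$ is moderate at moderate distances, \eqref{eq:Delta} gives $\Delta\sigma(x,\tau_m^tx)\approx0$ for all moderate $t$. In particular, $\sigma_n$ is parallel along $W_m$ for every short $n$.

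Using Lemma \ref{lem:holonomy}, write
$$D\tau_m^t\,v_1(x)=\sum_{l<m}b_l(x,t)\,v_l(\tau_m^tx),\qquad m\ge2,\ |t|\le1 .$$
The coefficients $b_l$ are bounded and H\"older in $x$. The first lemma says that if the flow tilts the slowest direction, then $\sigma$ is parallel along a slower foliation too.

\begin{lemma}\label{lem:drift}
Let $\sigma$ be regular and parallel along $W_m$. Let $l<m$ be the largest index for which $b_l$ is not everywhere negligible. If $l\ge2$, then $\sigma$ is parallel along $W_l$.
\end{lemma}
\begin{proof}
There are a time $t$, a point $y_0$ and an appreciable $\delta_0\in(0,1/2)$ such that $|b_l(\tau_m^{-t}y,t)|\ge\delta_0$ whenever $d(y,y_0)\le2\delta_0$. For a point $z$ and $0<r\le1$, let $z^r$ be the point of $W_l(z)$ at arclength $r$ in the positive direction. We will show that
\begin{equation}\label{eq:goal}
|\Delta\sigma(z,z^r)|\lesssim CMr^{1+\alpha}\qquad\text{for all $z$ and all appreciable }r .
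\end{equation}
The lemma follows by cutting a $W_l$-arc into $O(1/r)$ such pieces and using (P2).

Let $\delta\in(0,\delta_0)$ be appreciable and let $n$ be a large short time. Apply Lemma \ref{lem:extremal} to $\chi=\phi_l-\psi$. We obtain $y$ with $d(y,y_0)\le\delta$ and $d(f^ny,z)\le\delta$ that nearly maximizes $S_n\chi$. Since $l\ge2$, domination gives
\begin{equation}\label{eq:gain}
\max e^{S_n(\phi_1-\psi)}\le C\theta^n\max e^{S_n(\phi_l-\psi)}\le C\theta^n\delta^{-C}e^{S_n(\phi_l-\psi)(y)} .
\end{equation}

Let $x=\tau_m^{-t}y$. Take an arc $\gamma_0\subset W_1(x)$ from $x$ to a point $x'$, and let $\gamma=\tau_m^t\gamma_0$, with endpoints $y$ and $y'$. Choose $\gamma_0$ so that $f^n\gamma$ has length $r$ and the velocity of $\gamma$ has positive $v_l$-component.

The curve $\gamma$ has length at most $C\theta^n$, so $|b_l|\ge\delta_0$ along $\gamma_0$. Birkhoff sums up to time $n$ vary by $O(1)$ along $\gamma$. The components of its velocity with index above $l$ are negligible, and they remain so under $f^n$. It follows that
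$$\len(\gamma_0)\le C\len(\gamma)\le C\delta_0^{-1}e^{-S_n\phi_l(y)},$$
and that the angle between $f^n\gamma$ and $E_l$ is $\lesssim C\delta_0^{-1}\theta^n$.

Cut $f^n\gamma_0$ into moderately many arcs of length at most one, and apply \eqref{eq:Lip} to each. By \eqref{eq:Delta} and bounded distortion on each arc,
$$|\Delta\sigma_n(x,x')|\lesssim CM\len(\gamma_0)\max e^{S_n(\phi_1-\psi)} .$$
Because $\sigma_n$ is parallel along $W_m$, we have $\Delta\sigma_n(y,y')\approx\Pi(x,y)\Delta\sigma_n(x,x')$. Multiply by $e^{S_n\psi(y)}$ and use \eqref{eq:gain}. All the Birkhoff sums cancel, leaving
$$|\Delta\sigma(f^ny,f^ny')|\lesssim CM\delta_0^{-1}\delta^{-C}\theta^n .$$
Choose $n$ so that this bound and the angle bound are both less than $\delta/2$.

Put $w=f^ny$. Since $E_l$ is H\"older, the points $f^ny'$ and $w^r$ are within $C(r^{1+\alpha}+\delta)$ of each other. Both lie in $W_{\le j}(w)$. So \eqref{eq:Lip} gives $|\Delta\sigma(w,w^r)|\lesssim CM(r^{1+\alpha}+\delta)$. The left side is an almost H\"older function of $w$, and $d(w,z)\le\delta$. Since $\delta$ was arbitrary, \eqref{eq:goal} follows.
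\end{proof}

The second lemma handles the case where there is no tilt. It is an effective form of unique integrability for the H\"older bundle $E_1$.

\begin{lemma}\label{lem:slow}
Let $\gamma$ be a $C^1$ arc of bounded length in an unstable leaf, with endpoints $x,y$, that makes a negligible angle with $E_1$. Then $Hy-Hx$ is at negligible distance from $\R e_1$.
\end{lemma}
\begin{proof}
Orient $\gamma$ along $v_1$. For short $n$, the angle between $f^n\gamma$ and $E_1$ is still negligible. So if $p,q$ are the endpoints of a subarc of $f^n\gamma$ with length in $[1,2]$, then $\xi_1(p,q)\ge2c$. By Lemma \ref{lem:xi}(c), there is a fixed ball $B$ about $0$ in the torus such that
\begin{equation}\label{eq:ball}
\xi_1(p\oplus z,q\oplus z)\ge c\qquad\text{for }z\in B .
\end{equation}

Fix a short $n$. Suppose that $f^n\gamma$ has length at least one, and cut it into $K$ such subarcs at points $f^nx_0,\dots,f^nx_K$. We will show that $K\le C\lambda_1^n$. Put $G_a(z)=\xi_1(x_a\oplus z,x_{a+1}\oplus z)$, a function on the torus.

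First, $0\lesssim G_a(z)$ for every $z$. By (P3) it suffices to check this for moderate $z\in E^s_L$. For such $z$, choose a large short $n'$ with $L^{n'}z\in B$, and cut the $f^{n'}$-image of the arc from $x_a$ to $x_{a+1}$ into subarcs as above. Then \eqref{eq:ball} and Lemma \ref{lem:xi}(a) give $G_a(z)>0$.

Second, by \eqref{eq:ball}, $G_a(z)\ge ce^{-S_n\phi_1(x_a\oplus z)}$ whenever $L^nz\in B$. Finitely many translates of $B$ by multiples of $e_1$ cover the torus. Moving $z$ by a bounded multiple of $\lambda_1^{-n}e_1$ changes $S_n\phi_1(x_a\oplus z)$ by $O(1)$. Integrating against Haar measure, we obtain
$$c\,I_n\lesssim\int G_a(z)\,dz,\qquad\text{where }I_n=\int e^{-S_n\phi_1(H^{-1}z)}\,dz .$$

Third, $I_n\ge c\lambda_1^{-n}$. Indeed, the arc $w\oplus[0,\lambda_1^{-n}]e_1$ has length at most $Ce^{-S_n\phi_1(w)}$, and $\lceil\lambda_1^n\rceil$ consecutive arcs of this kind have total length at least $c$. Averaging over $Hw$ gives the bound.

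By Lemma \ref{lem:xi}(a), the bounded function $\xi_1(x\oplus z,y\oplus z)$ is a sum of the $G_a(z)$ with weights in $[C^{-1},C]$. The three observations together give $K\le C\lambda_1^n$. Hence $|L^n(Hy-Hx)|\le C\lambda_1^n$ for every short $n$. So the $e_l$-component of $Hy-Hx$ is at most $C(\lambda_1/\lambda_l)^n$, and for $l\ge2$ it is negligible by (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $m\le j$ be the least index such that $\sigma$ is parallel along $W_m$. Write
$$\tau_m^tx=x\oplus\Big(te_m+\sum_{l<m}\beta_l(x,t)e_l\Big).$$
The functions $\beta_l$ are H\"older, and
$$\beta_l(x,t+t')=\beta_l(x,t)+\beta_l(\tau_m^tx,t'),\qquad\beta_l(fx,\lambda_mt)=\lambda_l\beta_l(x,t).$$
Suppose that for each $|t|\le1$ the function $\beta_l(\cdot,t)$ is constant up to a negligible error. Then Lemma \ref{lem:additive} makes $\beta_l$ linear in $t$, and $\lambda_l\ne\lambda_m$ forces $\beta_l\approx0$. We will use this observation twice.

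By the minimality of $m$ and Lemma \ref{lem:drift}, the coefficients $b_l$ with $l\ge2$ are negligible. So $\tau_m^t$ maps $W_1$-arcs to curves making a negligible angle with $E_1$. By Lemma \ref{lem:slow}, $\beta_l(x\oplus ae_1,t)\approx\beta_l(x,t)$ for $l\ge2$ and $|a|\le1$. The same then holds for all moderate $a$. By (P3) and the observation, $\beta_l\approx0$ for $l\ge2$. Two cases remain.

\emph{Case 1: $m=1$ or $\beta_1\approx0$.} Then $\tau_m^tx\approx x\oplus te_m$ for $|t|\le1$. Hence $\Delta\sigma(x,x\oplus te_m)\approx0$ for all moderate $t$. If $\sigma(x_0)\approx0$, then $\sigma$ is negligible on every arc $x_0\oplus[0,R]e_m$ with $R$ moderate. By (P3), $\sigma\approx0$.

\emph{Case 2: $m\ge2$ and $\beta_1\not\approx0$.} Assume that $\sigma\not\approx0$. We show that $\sigma$ is nowhere negligible. By (P3) and the observation, there are $|t|\le1$ and $s\in E^s_L$ with $|s|\le1$ such that the function
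$$\kappa(x,a)=\beta_1(x\oplus as,t)-\beta_1(x,t),\qquad0\le a\le1,$$
is not negligible at some point $(x,1)$. Thus there are points $y_0,z_0$ and an appreciable $\delta\in(0,1/2)$ such that
$$|\kappa(\tau_m^{-t}y,1)|\ge\delta\ \text{ if }d(y,y_0)\le\delta,\qquad|\sigma(z)|\ge\delta\ \text{ if }d(z,z_0)\le\delta .$$

Let $n$ be a large short time and put $\Sigma_n=\max e^{-S_n\psi}$, an appreciable number. Lemma \ref{lem:extremal} with $\chi=-\psi$ gives a point $y$ such that $d(y,y_0)\le\delta$ and
$$|\sigma_n(y)|\ge\delta^{C}\,\Sigma_n .$$
Put $x=\tau_m^{-t}y$. For $a\in[0,1]$ follow the four-legged path
$$y\ \to\ x\ \to\ x\oplus as\ \to\ \tau_m^t(x\oplus as)\ \to\ \tau_m^t(x\oplus as)\oplus(-as).$$
It ends at negligible distance from $y\oplus\kappa(x,a)e_1$.

On the two $W_m$-legs, $|\sigma_n|$ changes by a bounded factor up to a negligible error, because $\sigma_n$ is parallel. On a stable leg from $w$ to $w'$, the estimate \eqref{eq:distortion} and the almost H\"older continuity of $\sigma$ give
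$$|\sigma_n(w)|\lesssim C|\sigma_n(w')|+CM\theta^n\,\Sigma_n .$$
So there is an appreciable $\delta'>0$, independent of $n$, such that for all large short $n$ and all $a\in[0,1]$,
$$|\sigma_n(y\oplus\kappa(x,a)e_1)|\ge\delta'\,\Sigma_n .$$
By the definitions of $\sigma_n$ and $\Sigma_n$, this implies $|\sigma(f^ny\oplus\lambda_1^n\kappa(x,a)e_1)|\ge\delta'$.

The function $\kappa(x,\cdot)$ is continuous, with $\kappa(x,0)=0$ and $|\kappa(x,1)|\ge\delta$. Therefore $|\sigma|\ge\delta'$ on an arc of the form $w\oplus[0,\delta\lambda_1^n]e_1$. Since $n$ is an arbitrarily large short time, (P3) gives $|\sigma|\ge\delta'/2$ everywhere.
\end{proof}

\end{document}
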